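\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}

\title{{\bf On connecting and repairing Latin squares by small trades}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any Latin square of order $n$ can be turned into any other by a
sequence of Latin trades, each of size at most $(\log n)^{2+o(1)}$. Trades of
size $\Omega(\log n)$ are sometimes necessary. We also show that any symbol can
be placed in any cell of any Latin square by changing at most
$(\log n)^{2+o(1)}$ cells, and that each partial Latin square with $h$ empty
cells is within distance $h(\log n)^{2+o(1)}$ of a Latin square.

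\vspace{2mm}
{\it Keywords: Latin square, Latin trade, Hamming distance, defining set,
rainbow cycle.}
\end{abstract}

\section{Introduction}

Throughout, the rows, columns and symbols form three disjoint sets of size
$n\geq 3$, whose elements we call {\em lines}. A {\em triple} consists of one
line of each kind, and a {\em pair} of two lines of different kinds. A {\em
partial Latin square} of order $n$ is a set $Q$ of triples, called {\em
entries}, no two of which contain the same pair. We write $Q(r,c)=s$ when
$(r,c,s)\in Q$. If $|Q|=n^2$, so that no cell is empty, then $Q$ is a {\em Latin
square}. For distinct Latin squares $L$ and $L'$, the set $L\setminus L'$ is a
{\em Latin trade}, and its size is the {\em distance} between $L$ and $L'$.
Logarithms are natural, and we put
$$f(n)=(\log n)^2(\log\log n)^3.$$

Our first result says that small trades connect the set of all Latin squares.

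\begin{theorem}\label{connect}
For any two Latin squares $L$ and $L'$ of order $n$, there are Latin squares
$L=L_0,L_1,\dots,L_k=L'$ such that $|L_i\setminus L_{i+1}|=O(f(n))$ for each $i$.
\end{theorem}

The best earlier bound that we know of is linear. It comes from the work of
Jacobson and Matthews \cite{JM} and Pittenger \cite{Pi}, whose trades lie in
three rows or three symbols. Theorem \ref{connect} is best possible apart from
the power of the logarithm. Indeed, if $p$ is prime and $B_p$ is the addition
table of the integers modulo $p$, then every Latin trade in $B_p$ has size at
least $e\log p$ \cite{DK,Ca}.

Even the existence of a first small step is not obvious. Cavenagh and Ramadurai
\cite{CR} proved that each Latin square contains a trade of size at most
$8\sqrt n$. They were working towards the following conjecture of Cavenagh.

\begin{conjecture}[see \cite{CR}]\label{conj}
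Every Latin square of order $n$ contains a Latin trade of size $O(\log n)$.
\end{conjecture}

We do not settle Conjecture \ref{conj}, since our exponent is $2+o(1)$ rather
than $1$. However, with this exponent the trade can be made to change any cell
we like, in any way we like.

\begin{theorem}\label{entry}
For each Latin square $L$ of order $n$ and each triple $x$, there is a Latin
square $L'$ containing $x$ such that $|L\setminus L'|=O(f(n))$.
\end{theorem}

More generally, we may prescribe any feasible set of entries, and we may start
from a square which is incomplete.

\begin{theorem}\label{repair}
Let $P$ and $Q$ be partial Latin squares of order $n$, where $P$ is contained in
some Latin square and $Q$ has $h$ empty cells. Then there is a Latin square
$L\supseteq P$ such that $|Q\setminus L|=O\big((|P|+h)f(n)\big)$.
\end{theorem}

With $P=\emptyset$ this is a stability theorem. A partial Latin square with few
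empty cells need not have a completion, but it is always close to a Latin square.
Here too a logarithmic factor is needed.

\begin{example}
In $B_p$, exchange the first two rows in the first $k$ columns, and then delete
the two old entries whose symbols are repeated in their rows. For $p=7$ and $k=3$
these rows become
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline 1&2&3& &4&5&6\\ \hline 0&1&2&4&5&6& \\ \hline
\end{array}\ .$$
The resulting partial Latin square $Q$ has two empty cells. We have
$|Q\setminus B_p|=2k$, while $|Q\setminus L|\geq e\log p-2k-2$ for every other
Latin square $L$. For $k=\lceil\log p\rceil$, both quantities are $\Omega(\log p)$.
\end{example}

A {\em defining set} of $L$ is a subset contained in no other Latin square, or
equivalently a subset meeting every trade in $L$. The lower bound
$\Omega(n^{3/2})$ on its size from \cite{CR} was made quadratic by Hatami and
Qian \cite{HQ}, and Bean \cite{Be} has recently obtained the exact minimum
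$\lfloor n^2/4\rfloor$. These results do not bound the size of a trade which
avoids a given small set. We show that a sparse set is avoided by a small trade
through each entry outside it.

\begin{theorem}\label{defining}
Let $n$ be large and let $D$ be a subset of a Latin square $L$ of order $n$, with
$|D|\leq n^2/(4f(n))$ and with at most $n/3000$ entries on each line. If
$D\cup\{x\}$ is a partial Latin square, then it is contained in a Latin square
$L'$ such that $|L\setminus L'|=O(f(n))$.
\end{theorem}

For instance, Montgomery \cite{Mo} showed that every Latin square of large order
$n$ has $n-1$ entries no two of which share a line. Taking these as $D$, we see
that every Latin square is within distance $O(f(n))$ of one with a transversal.

In Section 2 we construct the trades that we need. Like those of \cite{CR}, they
are assembled from pieces of cycle trades. In Sections 3 and 4 we use a rainbow
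cycle argument, adapted from Lin \cite{Li}, to insert a {\em typical} triple
cheaply. In Section 5 we reduce the insertion of an arbitrary triple to that of
boundedly many typical ones, in the spirit of the self-correction of Blum, Luby
and Rubinfeld \cite{BLR}. This gives a rounding theorem for integer arrays, from
which all the results above follow.

\section{Latin trades}

Call two multisets of triples {\em equivalent} if each pair lies in the same
number of members of both. For a triple $x$ and a multiset $T$, write
$x\preceq T$ if $T$ is equivalent to a multiset containing $x$. If $T$ is a
subset of a Latin square, this says that $x$ can be inserted by changing only
entries of $T$. Writing $+$ for the union of multisets, we have
\begin{equation}\label{trans}
x\preceq T+y\ \mbox{ and }\ y\preceq S\quad\Longrightarrow\quad x\preceq T+S.
\end{equation}
The smallest trade, the intercalate, shows that for all $r',c',s'$,
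\begin{equation}\label{inter}
(r,c,s)\preceq (r',c,s)+(r,c',s)+(r,c,s')+(r',c',s').
\end{equation}
Intercalates whose entries need not all be present are also the basic moves in
\cite{JM} and \cite{Ba}. Three of them combine as follows.

\begin{lemma}\label{seven}
Let $x=(r,c,s)$. For any rows $\bar r,r_1,r_2$, columns $\bar c,c_1,c_2$ and
symbols $\bar s,s_1,s_2$, we have $x\preceq T$, where $T$ consists of
$(\bar r,c,s)$, $(r,\bar c,s)$, $(r,c,\bar s)$ and the seven triples
\begin{gather*}
(r_1,c_1,\bar s),\quad (r_1,c_2,s),\quad (r_1,c,s_1),\quad (\bar r,c_2,s_1),\\
(r_2,c_1,s),\quad (r,c_1,s_2),\quad (r_2,\bar c,s_2).
\end{gather*}
\end{lemma}

\begin{proof}
Apply (\ref{inter}) to $x$ with $(r',c',s')=(r_1,c_1,\bar s)$, then to
$(r_1,c,s)$ with $(\bar r,c_2,s_1)$, and finally to $(r,c_1,s)$ with
$(r_2,\bar c,s_2)$.
\end{proof}

We call the first three triples the {\em neighbours} of $x$ and the other seven
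its {\em children}. Each child consists of one of
$r,c,s,\bar r,\bar c,\bar s$, its {\em anchor}, and two of the {\em variables}
$r_1,r_2,c_1,c_2,s_1,s_2$. Observe that two children share at most one variable,
and that the two children with the same anchor share none.

For the rest of this section, fix a partial Latin square $Q$. For rows $u,v$ and
columns $c,c'$, define partial injections $\sigma_{uv}$ on the columns and
$\tau_{cc'}$ on the rows by
$$Q(u,\sigma_{uv}d)=Q(v,d),\qquad Q(\tau_{cc'}r,c')=Q(r,c).$$
The entries in rows $u,v$ and in the columns of a cycle of $\sigma_{uv}$ form a
{\em row cycle}. To {\em switch} it is to exchange the two rows in these columns,
which gives a partial Latin square equivalent to $Q$. Column cycles are defined
in the same way.

A {\em state} is a quadruple $\xi=(u,v,c,c')$ of two rows and two columns. Its
{\em target} is the triple $(u,c',Q(u,c))$. Whenever they are defined, we put
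$$u_i=\tau_{cc'}^{\,i}u,\qquad v_i=\tau_{cc'}^{-i}v,\qquad
\theta^i\xi=(u_i,v_i,c,c').$$
Thus $\theta$ is a partial injection on the $n^4$ states. The next lemma is a
form of the crossing construction in \cite{CR}.

\begin{lemma}\label{cross}
Let $i<0<j$ and suppose that the rows $u_k,v_k$ $(i\leq k\leq j)$ are defined
and distinct. Suppose that $\sigma_{u_iv_i}$ and $\sigma_{u_jv_j}$ both have a
cycle containing $c$ but not $c'$, or both have a cycle containing $c'$ but not
$c$. Let $T$ consist of these two row cycles and the entries in rows $u_k,v_k$
$(i\leq k\leq j)$ and columns $c,c'$. Then the target $x$ of $\xi$ satisfies
$x\preceq T$.
\end{lemma}

\begin{proof}
Switch both row cycles. In the first case, columns $c$ and $c'$ now hold the same
set of symbols in rows $u_{i+1},\dots,u_j,v_i,\dots,v_{j-1}$. In the second case
they do so in rows $u_i,\dots,u_{j-1},v_{i+1},\dots,v_j$. Exchange the two
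columns in these rows. Row $u_0$ is among them and was not affected by the
switches, so this inserts $x$.
\end{proof}

We need a different construction when row cycles are long. A {\em port} is a set
of two entries $\{(u,c,a),(v,d,b)\}$ of $Q$ with $u\neq v$ and $c\neq d$. Its
{\em opposite} port, if there is one, consists of the entries containing the
pairs $(c,b)$ and $(d,a)$. Being opposite is a symmetric relation.

Given such a port, let $c_k=\sigma_{uv}^kc$ and $d_k=\sigma_{uv}^{-k}d$. Suppose
that $i,j\geq1$ and that $c_0,\dots,c_i,d_0,\dots,d_j$ are defined and distinct.
The entries in the cells
$$(u,c_0),(v,c_0),(u,c_1),\dots,(u,c_i)\quad\mbox{and}\quad
(v,d_0),(u,d_0),(v,d_1),\dots,(v,d_j)$$
form a {\em strip}. Its {\em first} port is the given one, and its {\em last}
port lies in the cells $(u,c_i)$ and $(v,d_j)$. These notions do not depend on
which of the two rows is called $u$.

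The {\em mate} of a strip is obtained by exchanging the columns of the two
entries in the first port, exchanging the symbols of the two entries in the last
port, and moving every other entry to the other row. Here are a strip and its
mate when $i=j=2$.
$$
\begin{array}{r|c|c|c||c|c|c|}
 &c_0&c_1&c_2&d_0&d_1&d_2\\ \hline
u&a_0&a_1&a_2&b_1&b_2& \\ \hline
v&a_1&a_2& &b_0&b_1&b_2\\ \hline
\end{array}
\qquad
\begin{array}{r|c|c|c||c|c|c|}
 &c_0&c_1&c_2&d_0&d_1&d_2\\ \hline
u&a_1&a_2&b_2&a_0&b_1& \\ \hline
v&b_0&a_1& &b_1&b_2&a_2\\ \hline
\end{array}
$$

\begin{lemma}\label{strips}
Let $T$ be a union of strips, no two of which share a row, whose first and last
ports can be partitioned into couples of opposite ports. If
$\{(u,c,a),(v,d,b)\}$ is the first port of one of the strips, then
$(u,d,a)\preceq T$.
\end{lemma}

\begin{proof}
A strip and its mate occupy the same cells and have the same symbols in each row.
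They also have the same column--symbol pairs, except that the two pairs of each
end port are replaced by the two pairs of its opposite. These changes cancel in
each couple. So $T$ is equivalent to the union of the mates, which contains
$(u,d,a)$.
\end{proof}

\section{An upper bound on the length of a rainbow cycle}

To apply Lemma \ref{strips} we must find a cycle of strips in which no row is
repeated. Suppose that each vertex $v$ of a multigraph has a set $\lambda(v)$ of
two {\em labels}, and that adjacent vertices have disjoint sets of labels. A path
or cycle is {\em rainbow} if no two of its vertices share a label. Two parallel
edges count as a cycle.

Problems of this type were studied by Janzer \cite{Ja} and Tomon \cite{To}. For
edge colourings, a nearly optimal degree condition is due to Alon, Buci\'c,
Sauermann, Zakharov and Zamir \cite{ABSZZ}. We follow Lin's proof \cite{Li} of
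their theorem, which applies the Margulis--Russo formula to the logarithm of the
number of reachable vertices in an expander. Some changes are needed, because our
labels lie on vertices and because we must bound the length of the cycle.

\begin{lemma}\label{rainbow}
For each $\alpha>0$ there is a constant $C$ such that the following holds for
large $N_0$ and $t=\lceil C\log N_0\log\log N_0\rceil$. Let $G$ be a multigraph
labelled as above, with at most $N_0$ vertices, maximum degree at most $d$ and
average degree at least $\alpha d$. Suppose that at most $\Delta$ edges join any
one vertex to the vertices with any one label, where $1\leq\Delta\leq d/t$. Then
$G$ has a rainbow cycle of length at most $2t$.
\end{lemma}

\begin{proof}
Suppose not. Then $G$ is simple and has no triangles. Put
$\beta=\alpha d/(2\log N_0)$, and note that $\beta/\Delta\to\infty$. Choose a
subgraph $H$, with $N\geq2$ vertices, which maximizes $e(H)/(N\log N)$. The
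maximum is at least $\beta$. Comparing $H$ with the subgraphs induced by a
non-empty set $S$ and by its complement gives
\begin{equation}\label{expand}
e(S,V(H)\setminus S)\geq\beta|S|\log(N/|S|).
\end{equation}
From now on we work in $H$. By (\ref{expand}), all degrees are at least
$\beta\log N$. Hence $N$ is large, and each label occurs on at most
$\Delta N/(\beta\log N)$ vertices. Since there are no triangles, some vertex $z$
has degree at most $N/2$.

For a set of labels $A\supseteq\lambda(z)$, let $W_k(A)$ be the set of vertices
reached from $z$ by a rainbow path of length at most $k$ with all its labels in
$A$. Let $U_k(A)$ be the set of vertices $v$ with $v\in W_k(A\cup\lambda(v))$.
Now let $A$ contain each label outside $\lambda(z)$ independently with
probability $q$, and put
$$F_k(q)=\E\log\frac{N}{|W_k(A)|}.$$
This is non-increasing in both $k$ and $q$, and the Margulis--Russo formula reads
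$$-F_k'(q)=\sum_{\gamma\notin\lambda(z)}
\E\log\frac{|W_k(A\cup\{\gamma\})|}{|W_k(A\setminus\{\gamma\})|}.$$
We claim that, for $0\leq k\leq t$ and $1/4\leq q\leq 1/2$,
\begin{equation}\label{claim}
\frac1{200}\leq F_k(q)\leq\frac{C_1}{\beta}
\Big(-\Delta F_k'(q)+d\big(F_k(q)-F_{k+1}(q)\big)\Big),
\end{equation}
where $C_1$ is an absolute constant.

Write $W=W_k(A)$ and $U=U_k(A)$, and let $\mathcal E$ be the event that
$|U|\leq0.99N$. Then $\Pr(\mathcal E)\geq1/2$. By monotonicity it is enough to
check this for $k=t$ and $q=1/2$. Let $A'$ consist of $\lambda(z)$ and the labels
outside $A$, so that $A'$ has the same distribution as $A$. If $U_t(A)$ and
$U_t(A')$ both had more than $0.99N$ vertices, they would share a vertex neither
equal nor adjacent to $z$. The two paths to this vertex would form a rainbow
cycle of length at most $2t$.

It follows that $\mathcal E$ contributes at least
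$\frac12\log(1/0.99)\geq 1/200$ to $F_k(q)$. To bound the other contribution, let
$Y$ be the number of vertices with both labels in $A$. Then $\E Y\geq N/16$, and
the variance of $Y$ is at most $2\Delta N^2/(\beta\log N)$. So
$\Pr(Y<N/32)\leq1/\log N$ by Chebyshev's inequality. If $Y\geq N/32$ and
$\mathcal E$ fails, then $|W|\geq N/50$. Thus the complement of $\mathcal E$
contributes at most $1+\log50<5$, and $\mathcal E$ contributes at least
$F_k(q)/1001$.

Let $\pi_B$ be the uniform probability distribution on $W_k(B)$, and put
$$g(v)=\pi_{A\cup\lambda(v)}(v),\qquad \Gamma=\sum_{uv\in E(H)}|g(u)-g(v)|.$$
The function $g$ equals $1/|W|$ on $W$ and vanishes outside $U$. So for
$0<s<1/|W|$, the set $S=\{v: g(v)>s\}$ lies between $W$ and $U$. When
$\mathcal E$ holds, concavity gives
$|S|\log(N/|S|)\geq\frac1{50}|W|\log(N/|W|)$. Integrating (\ref{expand}) over
$s$, we get $\Gamma\geq\frac{\beta}{50}\log(N/|W|)$ on $\mathcal E$. Hence
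\begin{equation}\label{lower}
\E\Gamma\geq\beta F_k(q)/50050.
\end{equation}

For an upper bound on $\E\Gamma$, take an ordered edge $(u,v)$ and a set
$B\supseteq\lambda(z)$, and define
$$h_{uv}(B)=\sum_{\gamma\in\lambda(v)\setminus\lambda(z)}
\big|\pi_{B\cup\{\gamma\}}(u)-\pi_{B\setminus\{\gamma\}}(u)\big|
+\pi_B(u)\chi_B(v).$$
Here $\chi_B(v)=1$ if $v\in W_{k+1}(B)\setminus W_k(B)$ or $\lambda(v)$ meets
$\lambda(z)$, and $\chi_B(v)=0$ otherwise. Let $h^*_{uv}$ be the sum of
$h_{uv}(B)$ over those $B$ which agree with $A$ outside
$\lambda(u)\cup\lambda(v)$. Given $A$ outside these four labels, each such $B$
has probability at least $4^{-4}$ of being $A$. So
$\E h^*_{uv}\leq256\,\E h_{uv}(A)$.

Put $A^*=A\cup\lambda(u)\cup\lambda(v)$. Adding the labels of $v$ one at a time
shows that $|g(u)-\pi_{A^*}(u)|\leq h^*_{uv}$, and similarly for $v$. If
$\pi_{A^*}(u)\neq\pi_{A^*}(v)$, then exactly one of the two vertices, say $u$,
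lies in $W_k(A^*)$. In this case $\pi_{A^*}(u)\leq h^*_{uv}$. This is clear if
$\chi_{A^*}(v)=1$. Otherwise $u\notin W_k(A^*\setminus\lambda(v))$, as a path to
$u$ avoiding $\lambda(v)$ would extend to $v$, and the bound follows by removing
the labels of $v$ one at a time. Altogether,
$$|g(u)-g(v)|\leq2(h^*_{uv}+h^*_{vu}).$$

The uniform distributions on nested sets $S\subseteq S'$ are at $\ell_1$-distance
at most $2\log(|S'|/|S|)$. Also, the number of edges between $S$ and
$S'\setminus S$ is at most
$d\min(|S|,|S'|-|S|)\leq2d|S|\log(|S'|/|S|)$. Summing $h_{uv}(A)$ over all
ordered edges, and using the hypothesis on $\Delta$, we therefore obtain
$$\E\Gamma\leq1024\Big(-\Delta F_k'(q)+d\big(F_k(q)-F_{k+1}(q)\big)+\Delta\Big).$$
The final term is negligible compared with $\beta F_k(q)$. Together with
(\ref{lower}), this proves (\ref{claim}).

Finally, let $q_k=1/4+k/(4t)$ and $a_k=F_k(q_k)$. Averaging (\ref{claim}) over
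$q_k\leq q\leq q_{k+1}$ gives
$$a_{k+1}\leq\frac{C_1(4t\Delta+d)}{\beta}(a_k-a_{k+1})
\leq\frac{10C_1\log N_0}{\alpha}(a_k-a_{k+1}).$$
Thus $a_t\leq\big(1+\alpha/(10C_1\log N_0)\big)^{-t}\log N_0$. With
$C=30C_1/\alpha$ this tends to zero, contradicting $a_t\geq1/200$.
\end{proof}

\section{Inserting a typical triple}

In this section we show that most triples can be inserted into an almost full
partial Latin square by a small trade. We shall later need several such trades to
be disjoint, so we also keep track of where they lie.

Let $m=4000$ and $M=10^9+1$, and fix a constant $p$ with $0<p<1$. Let
$$K=\lceil C_2\log n\,(\log\log n)^2\rceil,$$
where $C_2$ is large in terms of $p$. Let $Q$ be a partial Latin square of large
order $n$ with $h=O(n^2/f(n))$ empty cells, so that $Kh=o(n^2)$.

Call a state $\xi=(u,v,c,c')$ {\em regular} if $c\neq c'$ and, for all
$|i|,|j|\leq M$ and $|k|\leq2K$:
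\begin{itemize}
\item the rows $u_i$ and $v_j$ are defined, and $u_i\neq v_j$;
\item $\sigma_{u_iv_i}^k$ is defined at $c$ and at $c'$, and does not map $c$ to $c'$.
\end{itemize}
All but $o(n^4)$ states are regular. Indeed, a partial injection which is
undefined at $b$ points has $k$th power undefined at no more than $|k|b$ points,
and the average of $b$ over the maps $\sigma_{uv}$, or over the maps
$\tau_{cc'}$, is at most $2h/n$. Each forbidden equality holds for at most $n^3$
states. For the second condition it suffices to count with $i=0$, since
$\theta^i$ is injective.

The {\em zone} $Z(\xi)$ of a regular state is the set of entries in rows
$u_i,v_i$ and columns $\sigma_{u_iv_i}^kc$, $\sigma_{u_iv_i}^kc'$, for
$|i|\leq M$ and $|k|\leq2K$. Given a triple $y=(u,c',a)$ and a row $v$, let
$\xi(y,v)=(u,v,c,c')$, where $Q(u,c)=a$. This state has target $y$. For a list
$\omega$ of $m$ rows, let $Z(y,\omega)$ be the union of the zones of those states
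$\xi(y,v)$, $v\in\omega$, which exist and are regular. It has $O(K)$ entries, and
these lie in at most $m(4M+2)$ rows. In what follows, the rows in $\omega$ are
always independent and uniformly random.

\begin{lemma}\label{zone}
Fix a line $\ell$ and an entry of $Q$. If $y$ is a uniformly random triple
containing $\ell$, then $Z(y,\omega)$ contains this entry with probability
$O(K/n)$.
\end{lemma}

\begin{proof}
Let the entry lie in cell $(r,d)$. Consider one state $\xi(y,v)=(u,v,c,c')$ and
one index $i$. Given $y$, the row $v_i$ takes each value with probability at most
$1/n$. So we need only deal with the case $u_i=r$.

If $\ell$ is a column, then $c'$ is fixed and $y$ is determined by $(u,c)$. For
each $c$, at most one $u$ gives $u_i=r$, so the probability is at most $1/n$.
Otherwise $y$ is determined by $(c,c')$, and so $(c,c',v_i)$ takes each value
with probability at most $n^{-3}$. For each value of $v_i$, either $c$ or $c'$
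must be one of the columns $\sigma_{rv_i}^kd$ with $|k|\leq2K$.
\end{proof}

\begin{lemma}\label{typical}
Let $y$ be a uniformly random triple, and let $R$ contain each row independently
with probability $p$. With probability at least $0.999$ over $y$, $\omega$ and
$R$, there is a set $T\subseteq Q$ of size $O(f(n))$ such that $y\preceq T$ and
each entry of $T$ lies in $Z(y,\omega)$ or in a row of $R$.
\end{lemma}

\begin{proof}
Say that a state $(u,v,c,c')$ is {\em closed at $c$} if $c$ lies on a cycle of
$\sigma_{uv}$ of length less than $K$, and similarly for $c'$. Call a regular
state $\xi$ {\em open} if neither $\xi$ nor $\theta\xi$ is closed at either
column. We first deal with open states.

Let $\delta=p^4/(4000m)$, and let $t$ be given by Lemma \ref{rainbow} for
$\alpha=\delta/96$ and $N_0=n^4$. The {\em base} of an open state $\xi$ is the
set of four distinct rows $u_0,v_0,u_1,v_1$. Given $R$, call $\xi$ {\em stuck} if
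there is no $T\subseteq Q$ of size at most $16Kt$ such that the target $x$ of
$\xi$ satisfies $x\preceq T$, and each entry of $T$ lies in $Z(\xi)$ or in a row
of $R$ outside the base. Note that $16Kt=O(f(n))$.

We claim that, for every $R$, at most $\delta n^4$ stuck states have their base
in $R$. Suppose otherwise. With each such state associate the port in the cells
$(u_0,c)$ and $(v_0,c')$, and call this port {\em marked}. There are at least
$\delta n^4/2$ marked ports. The opposite of a marked port lies in the cells
$(u_1,c')$ and $(v_1,c)$.

For each set of two rows, fix an ordering $(u,v)$ and choose a {\em slope}
$\mu\in[1,2]$, uniformly and independently. Cut each cycle or maximal path of
$\sigma_{uv}$ having at least $K$ columns into {\em segments} of between $K$ and
$2K-1$ consecutive columns. Consider a port in these rows whose entries in rows
$u$ and $v$ lie in distinct segments $I$ and $I'$, respectively. By the
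definition of an open state, all marked ports and their opposites are of this
kind. Give the port coordinates $(i,j)$, where $i$ is the position of its column
in $I$, counted forwards from $0$, and $j$ is the position of its column in $I'$,
counted backwards from $0$.

A {\em chain} is the set of all ports with given $u,v,I,I'$ and a given value of
$j-\lfloor\mu i\rfloor$. There are at most
$\binom n2(n/K)^2\cdot6K\leq3n^4/K$ chains, and each has fewer than $2K$ ports.
Along a chain both coordinates increase strictly. So any two ports of a chain are
the end ports of a strip, which has at most $8K$ entries.

Call two ports with the same $u,v,I,I'$ {\em rivals} if their opposites exist and
share a row. For a given row $r$ and first coordinate $i'$, at most two values of
$j'$ give a port whose opposite meets row $r$. Thus a port $(i,j)$ has at most
four rivals $(i',j')$ for each $i'\neq i$. Such a rival lies in the same chain
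only if $|\mu(i-i')-(j-j')|<1$, which has probability at most $2/|i-i'|$. The
expected number of rivals of a port in its own chain is therefore at most
$16(1+\log2K)$. With probability at least $1/2$ there are fewer than
$\Delta=\lceil32(1+\log2K)\rceil$ of them, and then we call the port {\em good}.

Colour each set of two rows red or blue at random. Form a multigraph whose
vertices are the chains, each labelled by its two rows. Whenever a marked port is
good and lies in red rows, and its opposite is good and lies in blue rows, join
their chains by an edge. Each marked port gives an edge with probability at least
$1/16$. We may therefore fix the slopes and colours so that there are at least
$\delta n^4/32$ edges.

This multigraph has maximum degree at most $2K$ and average degree at least
$\delta K/48$. At most $\Delta$ edges join any chain to the chains with a given
label, and $\Delta\leq2K/t$ if $C_2$ is large. By Lemma \ref{rainbow} there is a
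rainbow cycle of length at most $2t$. In each of its chains, take the strip
between the two ports used by the cycle, and let $T$ be the union of these
strips. Both end ports of a red strip are marked. So its first port belongs to a
stuck state $\xi$, whose target $x$ satisfies $x\preceq T$ by Lemma \ref{strips}.
The two strips in the base of $\xi$ lie in $Z(\xi)$, and the other strips lie in
other rows of $R$. Hence $\xi$ is not stuck. This contradiction proves the claim.

Whether $\xi$ is stuck does not depend on which of its base rows belong to $R$.
By the claim, the expected number of stuck states is thus at most
$\delta n^4/p^4$.

Next we consider closed states. Let $X$ be the set of states closed at their
first column. Consider those $\xi\in X$ for which
$\theta^2\xi,\theta^4\xi,\dots,\theta^{M-1}\xi$ are all defined and all lie
outside $X$. As $\theta$ is injective, these states $\xi$ and their listed images
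are all distinct. So there are at most $2n^4/M$ such $\xi$. The same holds with
$\theta^{-1}$ in place of $\theta$, and for the second column. We apply this to
both $\xi$ and $\theta\xi$. With at most $16n^4/M$ {\em exceptions}, each regular
state $\xi$ which is not open has indices $-M\leq i<0<j\leq M$ such that
$\theta^i\xi$ and $\theta^j\xi$ are closed at the same column.

Now take $y$ and $\omega$ at random. The $m$ states $\xi(y,v)=(u,v,c,c')$ exist
with probability $1-o(1)$, and $(u,c,c')$ takes each value with probability at
most $n^{-3}$. Call a row {\em short} if it lies on a cycle of $\tau_{cc'}$ of
length at most $2M$. By symmetry among $m+1$ independent rows, the probability
that $u$ is not short while every row in $\omega$ is short is at most $1/(m+1)$.
So, except with probability
$$\frac1{m+1}+\frac{m\delta}{p^4}+\frac{16m}{M}+o(1)<0.001,$$
this does not happen, all $m$ states are regular, and none is stuck or an
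exception.

Suppose that all this holds. If $u$ is short, switching its column cycle inserts
$y$ and changes only entries of $Z(y,\omega)$. Otherwise choose $v\in\omega$
which is not short, so that the rows $u_i,v_i$ $(|i|\leq M)$ are distinct. If
$\xi(y,v)$ is open we are done, since it is not stuck. If it is not open, then
Lemma \ref{cross} gives the required set $T$ inside its zone.
\end{proof}

\section{An upper bound on the distance to a Latin square}

In this section we prove the theorems of Section 1. An {\em array} is an
integer-valued function $A$ on the triples, and we identify a set of triples with
its indicator function. The {\em sum} of a pair is the sum of $A$ over the
triples containing that pair. The {\em deficit} of $A$ is
$\sum_x\max(-A(x),0)$, and its deficit on a line is the same sum taken over the
triples containing that line.

\begin{theorem}\label{round}
Let $n$ be large and let $\varepsilon=1/1000$. Let $A$ be an array of order $n$
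with deficit $\nu$, in which $\kappa$ pairs have sum $0$ and all other pairs have
sum $1$. Suppose that $\kappa+\nu\leq n^2/f(n)$, and that each line has deficit
at most $\varepsilon n$ and lies in at most $\varepsilon n$ pairs of sum $0$.
Then there is a partial Latin square $B$ with the same pair sums as $A$ such that
$\sum_x|A(x)-B(x)|=O(\nu f(n))$.
\end{theorem}

\begin{proof}
Let $A(x)<0$. We find a set $T$ of $O(f(n))$ distinct triples, on each of which
$A$ is positive, such that $x\preceq T$. We then subtract $T$ from $A$ and add an
equivalent multiset containing $x$. This preserves the pair sums, increases the
deficit at no triple, and reduces it at $x$. The hypotheses continue to hold, so
after at most $\nu$ such steps we reach $B$.

Each pair in $x$ has non-negative sum, and so lies in a positive triple. Choose
three such triples as the neighbours of $x$ in Lemma \ref{seven}. This fixes six
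distinct anchors.

Call a pair {\em clean} if it has sum $1$ and lies in no negative triple. On a
pair which is not clean, the positive values of $A$ total at most twice the
deficit. It follows that, for each anchor $\ell$, at least $(1-5\varepsilon)n$
positive triples contain $\ell$ and have both their pairs through $\ell$ clean.
These triples form a matching between the lines of the other two kinds. Extend it
arbitrarily to a perfect matching $F_\ell$, regarded as a set of $n$ triples
containing $\ell$. Also let $Q$ be the set of positive triples which have three
clean pairs and contain no anchor. Then $Q$ is a partial Latin square with at
most $\kappa+6\nu+6n=O(n^2/f(n))$ empty cells, so Section 4 applies to it.

We build $T$ at random, in three stages.

\medskip\noindent{\em Stage 1.}
Apply Lemma \ref{seven} to $x$ with independent uniform variables. Consider a
child $(a,b,s)$ whose anchor is a symbol $s$; the other kinds are treated
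symmetrically. Let $(a',b,s)$ and $(a,b',s)$ be the members of $F_s$ containing
$b$ and $a$, and let $s'$ be a new uniform symbol. By (\ref{inter}),
$$(a,b,s)\preceq(a',b,s)+(a,b',s)+(a,b,s')+(a',b',s').$$
Doing this for all seven children produces $14$ members of the matchings and $14$
further triples $w_1,\dots,w_{14}$. Each $w_i$ is uniformly distributed.

The $14$ members of the matchings are all positive, except with probability at
most $70\varepsilon$. Each is the member of some $F_\ell$ selected by one
variable, and no two use both the same anchor and the same variable. As $F_\ell$
has at most one member through any other line, any two of them coincide with
probability at most $1/n$. So with probability $1-o(1)$ they are distinct from
each other and from the neighbours of $x$. None of these $17$ triples lies in $Q$.

\medskip\noindent{\em Stage 2.}
As the neighbours of $w_i$, take the entries of $Q$ containing its three pairs.
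With probability $1-o(1)$ these $42$ entries exist, and we claim that they are
then almost surely distinct. Two neighbours of $w_i$ coincide only if $w_i\in Q$.
If $w_i$ and $w_j$ come from different children, then, given the choices which
define $w_j$, two coordinates of $w_i$ remain independent and uniform. So a common
neighbour has probability $O(1/n)$. Finally, consider $(a,b,s')$ and
$(a',b',s')$. With probability $1-O(1/n)$ we have $a\neq a'$ and $b\neq b'$. A
common neighbour must then be $(a,b',s')$ or $(a',b,s')$, and each of these lies
in $Q$ with probability at most $1/n$.

Apply Lemma \ref{seven} to each $w_i$, with new independent uniform variables.
This gives children $y_1,\dots,y_{98}$. Since $w_i$ is uniform and $Q$ is a
partial Latin square, each of the six anchors of $w_i$ takes a given value with
probability at most $1/n$, and any two take given values with probability at most
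$1/n^2$. In particular, each $y_j$ takes a given value with probability at most
$n^{-3}$.

\medskip\noindent{\em Stage 3.}
Choose independent lists $\omega_1,\dots,\omega_{98}$ and put
$Z_j=Z(y_j,\omega_j)$. Given Stage 1, each $y_j$ is uniform among the triples
containing its anchor, and children of different $w_i$ are independent. By Lemma
\ref{zone}, the probability that some $Z_j$ contains one of the $42$ neighbours,
or meets the zone of a child of a different $w_i$, is $O(K^2/n)$.

Now let $y_j$ and $y_k$ be children of the same $w_i$. By the observation after
Lemma \ref{seven} and the bounds on anchors, their joint distribution is
pointwise at most that of two uniform triples which are either independent, or
share one specified coordinate and are otherwise independent. In both of these
models Lemma \ref{zone} applies to $y_j$ given $y_k$. So $Z_j$ meets $Z_k$ with
probability $O(K^2/n)$.

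Give the rows independent uniform colours from $\{1,\dots,J\}$. The zones and the
$42$ neighbours occupy at most $42+98m(4M+2)$ rows. If $J$ is a large absolute
constant, then with probability at least $0.9$ none of these rows has one of the
first $98$ colours. Apply Lemma \ref{typical} to each $y_j$, with $p=1/J$ and
with $R$ the set of rows of colour $j$. Except with probability at most $0.098$,
this gives sets $T_1,\dots,T_{98}\subseteq Q$ with $y_j\preceq T_j$.

\medskip
The failure probabilities total at most $0.07+0.1+0.098+o(1)<1$. When nothing
fails, the sets $T_j$ are disjoint from each other and from the $17+42$ positive
triples chosen in the first two stages. Let $T$ be the union of all of these.
Then $|T|=O(f(n))$, and $x\preceq T$ by (\ref{trans}).
\end{proof}

In the remaining proofs we may assume that $n$ is large.

\begin{proof}[Proof of Theorem \ref{connect}]
Call an array {\em improper} if all its pair sums are $1$, it takes the value
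$-1$ once, and its other values are $0$ or $1$. Jacobson and Matthews \cite{JM}
proved that any two Latin squares of order $n$ are joined by a sequence of Latin
squares and improper arrays, in which consecutive terms differ by $\pm1$ at eight
triples and agree elsewhere. By Theorem \ref{round}, each improper term may be
replaced by a Latin square which differs from it at $O(f(n))$ triples.
\end{proof}

\begin{proof}[Proof of Theorems \ref{entry} and \ref{defining}]
The first is the case $D=\emptyset$ of the second. We may assume that
$x=(r,c,s)\notin L$. The entries $(r',c,s)$, $(r,c',s)$ and $(r,c,s')$ of $L$ lie
outside $D$. Subtract these three triples and $(r',c',s')$ from $L\setminus D$,
and add $(r,c',s')$, $(r',c,s')$ and $(r',c',s)$. The resulting array has deficit
at most $1$. The pairs covered by $D\cup\{x\}$ have sum $0$, and all others have
sum $1$. Take $B$ from Theorem \ref{round} and let $L'=B\cup D\cup\{x\}$.
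\end{proof}

For Theorem \ref{repair} we need a supply of arrays with small deficit on every
line. Call an integer-valued function $\phi$ on the pairs {\em balanced} if, for
each line, its totals over the two kinds of pair containing that line are equal.

\begin{lemma}\label{fill}
Let $\phi$ be balanced. Let $S$ be the total of $|\phi|$ over all pairs, and
$S_\ell$ its total over the pairs containing $\ell$. Then there is an array with
pair sums $\phi$, with deficit at most $3S$, and with deficit at most
$4S_\ell+3\lceil S/n\rceil$ on each line $\ell$.
\end{lemma}

\begin{proof}
For each pair on which $\phi$ is negative, take $|\phi|$ triples containing it,
using the possible third lines of each kind in rotation. This gives a multiset
$Y$ of at most $S$ triples, of which $Y_\ell\leq S_\ell+\lceil S/n\rceil$ contain
$\ell$. Adding the pair sums of $Y$ to $\phi$ gives a non-negative balanced
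function. Regard it as a multigraph on the lines. It has at most $4S$ edges, and
degree at most $S_\ell+2Y_\ell$ at $\ell$. Direct its edges from rows to columns,
columns to symbols and symbols to rows. It then splits into directed cycles whose
lengths are divisible by $3$.

A cycle of length $3$ is formed by the pairs of one triple. In a longer cycle,
take a path $abcde$ and replace it by the edge $ae$. The difference is given by
the pair sums of $\{a,b,c\}+\{c,d,e\}-\{a,c,e\}$. Repeat this, always using the
new edge as the second edge of the next path. Each vertex of the cycle then lies
in at most two subtracted triples. So the multigraph is given by the pair sums of
an array whose deficit on each line is at most the degree of that line, and whose
total deficit is at most $4S/3$. Subtracting $Y$ gives the required array.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repair}]
Let $L^*$ be a Latin square containing $P$, and put $k=|P|+h$ and
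$\delta=\varepsilon/20$. We may assume that $k$ is at most a small constant times
$n^2/f(n)$, since otherwise $L=L^*$ will do.

Call a line {\em heavy} if it lies in more than $\delta n$ entries of $P$, or in
fewer than $(1-\delta)n$ entries of $Q$. Choose $b=\lfloor k/(\delta n)\rfloor$
lines of each kind, including all the heavy ones, and note that $b=o(n)$. Let
$P'$ consist of $P$ and all entries of $L^*$ on chosen lines. Let $Q'$ consist of
the entries of $Q$ which contain no chosen line.

Let $\phi$ be $1$ minus the pair sums of $P'+Q'$. Then $\phi$ is balanced, and it
vanishes on every pair containing a chosen line. In the notation of Lemma
\ref{fill}, we have $S=O(k)$ and $S_\ell\leq4\delta n+8b$. Apply that lemma on
the $n-b$ remaining lines of each kind, and add $Q'$ to the resulting array. We
obtain an array $A$ of order $n-b$ in which the pairs covered by $P'$ have sum
$0$ and all others have sum $1$.

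The array $A$ has deficit $O(k)$ and has $O(k)$ pairs of sum $0$. On each line
the deficit is at most $16\delta n+o(n)$, and there are at most $2\delta n+4b$
pairs of sum $0$. So Theorem \ref{round} applies, and gives a partial Latin square
$B$ with $|Q'\setminus B|=O(kf(n))$. Then $L=P'\cup B$ is a Latin square
containing $P$, and $|Q\setminus L|\leq3bn+|Q'\setminus B|=O(kf(n))$.
\end{proof}

We close with a remark on the gap between our bounds and Conjecture \ref{conj}.
The reductions in this section lose only constant factors, so the size of our
trades is decided by Lemma \ref{typical}. There it is the number of strips,
roughly $\log n$, times the length of a strip, again roughly $\log n$. The strips
are long only to supply the degree needed in Lemma \ref{rainbow}. In the
corresponding problem for edge colourings, logarithmic degree is necessary, as
the hypercube shows. It therefore seems that removing the second logarithm will
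require more of the structure of a Latin square than we have used.

\end{document}
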